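\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\onerush}{\texorpdfstring{$1\times1$}{1x1} Rush Hour}

\title{\onerush{} without Fixed Blocks is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fill all but one cell of a rectangular board with unit-square cars, each of which slides only horizontally or only vertically. We prove that deciding whether a given car can reach the left edge is PSPACE-complete, with no fixed blocks, and even when the board is only four cells wide. This settles a problem posed by Hearn, Demaine, and Tromp in 2002. We also show that shortest solutions can be exponentially long, and that deciding whether one configuration can reach another is PSPACE-complete. The proof builds no walls. Instead, a conservation law forces the board to simulate a one-dimensional jumping puzzle, which we prove hard by a reduction from Nondeterministic Constraint Logic.
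\end{abstract}

\section{Introduction}

\defn{Rush Hour} is a sliding block puzzle in which every block is a car, confined to its own row or its own column. The player shuffles the cars back and forth until a special car can drive to the edge of the board. Flake and Baum \cite{FB} showed that the puzzle is PSPACE-complete with cars of lengths 2 and 3. Hearn and Demaine \cite{HD05} gave a second proof using Nondeterministic Constraint Logic (NCL), and Tromp and Cilibrasi \cite{TC} showed that length 2 is enough. Van der Zanden \cite{Z} later proved that the original puzzle stays hard when one side of the board is bounded by a constant.

The last case is \defn{\onerush}, where each car occupies a single cell. Hearn, Demaine, and Tromp asked for its complexity in 2002 \cite{HD05,TC}. Here one can decide in polynomial time whether a given car can ever move, so the usual reductions do not apply. On the other hand, an exhaustive search of small boards with one empty cell led Tromp and Cilibrasi \cite{TC} to suspect that solution lengths grow exponentially. They asked about three versions of the puzzle: with one empty cell (their \defn{Rush Hour Maze}), with any number of empty cells, and with immovable \defn{fixed blocks} added.

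The closest earlier result is by Brunner, Chung, Demaine, Hendrickson, Hesterberg, Suhl, and Zeff \cite{BCD}, who proved the third version PSPACE-complete. They use fixed blocks to confine the empty cell, or \defn{bubble}, to a network of narrow tracks. They also identified an obstacle to removing those blocks: without them, the cells that a single bubble can visit always form a rectangle. The original problem was posed again in 2025 \cite{MIT}. To our knowledge, neither NP-hardness nor a superpolynomial lower bound on solution length has been published for it.

In this paper, we prove that \onerush{} is PSPACE-complete without fixed blocks, even with exactly one empty cell and a board of width 4 (Theorem~\ref{thm:main}). This answers both remaining questions of Tromp and Cilibrasi. The same boards can require exponentially long solutions (Corollary~\ref{cor:long}), and their reconfiguration problem is also PSPACE-complete (Corollary~\ref{cor:reconf}).

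Our reduction lets the bubble roam. Drawn on its side, the board consists of two long lanes of traffic with cross traffic parked along both edges. As the bubble circulates around the lanes, it drags a small defect along them. The defect comes in two types, which drift in opposite directions, and certain columns can convert one type into the other. We bound the net circulation, so that the defect is tethered to an interval of the board. Each conversion reflects that interval about the converting column. The center of the interval therefore moves like a frog jumping over pegs on a line, and this frog performs the computation.

Section~\ref{sec:basics} defines the frog's puzzle, which we call Leapfrog. In Section~\ref{sec:frog} we prove Leapfrog PSPACE-complete, and in Section~\ref{sec:rush} we simulate it in \onerush. Section~\ref{sec:open} lists some open problems.

\section{Basics}\label{sec:basics}

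We begin with the two main puzzles. Throughout the paper, \emph{all integers in problem instances are written in unary}.

\begin{definition}
An instance of \defn{\onerush} is a rectangular board in which each cell is empty or holds a \defn{horizontal} or \defn{vertical} car. A move slides one car into an adjacent empty cell, along its row if the car is horizontal and along its column if it is vertical. The goal is to bring a designated horizontal car to the leftmost column. The \defn{width} of the board is its number of columns.
\end{definition}

\begin{definition}
An instance of \defn{Leapfrog} has a positive integer \defn{range} $R$ and a list of \defn{pegs} at positive integer points of the line. Several pegs may share a point. Each peg has a \defn{type}, up or down. A \defn{frog} starts at $0$ with type up. A frog at $f$ may \defn{jump} a peg at $p$ if they have the same type and $|p-f|\le R$. The frog then lands at $2p-f$, and both the frog and that peg change type. The goal is to jump a designated peg, whose initial type is down.
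\end{definition}

We use NCL through the following more general problem.

\begin{definition}
A \defn{rule system} consists of Boolean variables with an initial assignment, and a list of \defn{rules} $(x,C)$. Here $x$ is a variable and $C$ is a possibly empty conjunction of literals of variables other than $x$. A move flips $x$, provided that $C$ is true for some rule $(x,C)$. The goal is to flip a designated variable $x^*$.
\end{definition}

\begin{lemma}\label{lem:rules}
Solvability of rule systems is PSPACE-hard.
\end{lemma}

\begin{proof}
Hearn and Demaine \cite{HD05,HD09} proved the following NCL problem PSPACE-complete. We are given a 3-regular graph with edge weights in $\{1,2\}$, oriented so that every vertex has incoming weight at least 2. Edges may be reversed one at a time, preserving this condition. The question is whether a designated edge can eventually be reversed.

An edge $e$ can be reversed exactly when both its endpoints receive weight at least 2 from edges other than $e$. So make a variable for each edge $e$, with one rule for each orientation of the at most four neighboring edges that has this property.
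\end{proof}

\begin{lemma}\label{lem:pspace}
Every puzzle considered in this paper is in PSPACE.
\end{lemma}

\begin{proof}
States have polynomial size, and moves and goals can be checked in polynomial time. A nondeterministic machine therefore needs only polynomial space to play the puzzle, and Savitch's theorem \cite{Sav} applies.
\end{proof}

\section{Leapfrog is PSPACE-complete}\label{sec:frog}

We reach Leapfrog through two intermediate puzzles, each about a sum of selected weights. Other reconfiguration problems for subset sums were studied by Ito and Demaine \cite{ID} and by Cardinal et al.\ \cite{CDE}; we do not use their results.

\begin{theorem}\label{thm:frog}
Leapfrog is PSPACE-complete.
\end{theorem}

The theorem follows from Lemmas~\ref{lem:rules} and~\ref{lem:pspace} and the three polynomial-time reductions below.

\begin{definition}
An instance of \defn{Windowed Sum} has a positive integer $B$ and a list of \defn{items}. Each item has an integer weight $g$ and a nonempty integer interval $[a,b]$, its \defn{window}, such that both $[a,b]$ and $[a+g,b+g]$ lie in $[0,B]$. All items start off. An item may be toggled on or off when the total weight of the \emph{other} items that are on lies in its window. The goal is for the items that are on to have total weight $B$.
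\end{definition}

The total always stays in $[0,B]$. Our first reduction treats it as the name of a vertex in a network of 1-toggles and 2-toggles, the gadgets of Demaine, Grosof, Lynch, and Rudoy \cite{DGLR}. Every connection in the network has to be a toggle, a restriction also studied by Akitaya et al.\ \cite{ADG}. As in \cite{BCD}, the state is changed by walking to a cycle, going around it, and walking back.

\begin{lemma}\label{lem:sum}
Rule systems reduce to Windowed Sum.
\end{lemma}

\begin{proof}
We build a graph with a \defn{hub} vertex and a \defn{base} vertex $r_x$ for each variable $x$. Add the following paths and cycles, all of whose other vertices are new.
\begin{itemize}
\item For each rule $(x,C)$ with $k$ literals, add a path of $2k+1$ edges from the hub to $r_x$. Assign its edges $2,4,\dots,2k$ to the literals of $C$.
\item For each variable $y$ that occurs $\ell$ times in the conditions of rules, add a cycle $Z_y$ of $2\ell+3$ edges that starts and ends at $r_y$. Assign its edges $2,4,\dots,2\ell$ to these occurrences.
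\end{itemize}
Each occurrence of a literal now has two edges, which we call \defn{partners}. The edges that have partners are pairwise vertex-disjoint, and they avoid the hub and the bases.

An assignment $\alpha$ defines an orientation $O(\alpha)$. Each $Z_y$ is a directed cycle, running one way if $y$ is true and the other way if $y$ is false. On a rule path, the odd-numbered edges point forward, away from the hub, and the edge of a literal points forward exactly when the literal is true. Flipping $y$ thus reverses exactly the edges of $Z_y$ and their partners.

Start a walker at the hub, in the orientation of the initial assignment. The walker may traverse any edge in its current direction, which reverses that edge and its partner, if any. We describe all trips from the hub in an orientation $O(\alpha)$.

The walker must enter the path of some rule $(x,C)$. On this path it can only advance or retreat, and retreating undoes advancing. The partners of the path's edges lie on cycles $Z_y$ with $y\ne x$. Hence the walker can reach $r_x$ exactly when $C$ is true, and it finds $Z_x$ still a directed cycle. The last edges of all other rule paths at $r_x$ point into $r_x$, so the walker can only retreat or enter $Z_x$. The partners of the edges of $Z_x$ lie on rule paths for other variables. Thus, whenever the walker returns to $r_x$, the edges of $Z_x$ and their partners are either all unchanged or all reversed. When it retreats to the hub, the orientation is $O(\alpha)$ or $O(\alpha')$, where $\alpha'$ is $\alpha$ with $x$ flipped. The second outcome is achievable exactly when $C$ is true. So the walker can reach $r_{x^*}$ if and only if the rule system is solvable.

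Now number the vertices $0,\dots,B$, giving $0$ to the hub and $B$ to $r_{x^*}$. Use four consecutive numbers for each pair of partners, so that they initially read $p\to p+2$ and $p+1\to p+3$. For each such pair, make an item with weight $2$ and window $[p,p+1]$. For each other edge, initially $p\to q$, make an item with weight $q-p$ and window $[p,p]$.

Let an item be on when its edges are reversed from their initial directions, and identify the total with the walker's vertex. An item can be toggled exactly when the walker is at the current tail of one of its edges, and toggling it changes the total to the head of that edge. The two puzzles therefore have the same moves and the same goal.
\end{proof}

The next puzzle arranges all of its tests along a line.

\begin{definition}
An instance of \defn{Corridor} has rooms $0,\dots,N$, with a \defn{station} $i$ between rooms $i-1$ and $i$. A station is a \defn{lever} with an integer weight, a \defn{lower gate} $v\ge a$, or an \defn{upper gate} $v\le b$, where $a$ and $b$ are integers. Station $N$ is an upper gate. All levers start off, and $v$ denotes the total weight of those that are on. A walker starts in room $0$. It may cross a lever freely, toggle a lever from either adjacent room, and cross a gate in either direction when the gate's inequality holds. The goal is to reach room $N$.
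\end{definition}

\begin{lemma}\label{lem:corridor}
Windowed Sum reduces to Corridor.
\end{lemma}

\begin{proof}
A \defn{check} $[s,t]$ is the gate $v\ge s$ followed by the gate $v\le t$. No lever can be toggled between these gates, so the walker can cross the check exactly when $v\in[s,t]$. Write $\langle w\rangle$ for a lever of weight $w$, and let $G=4B$. For an item with weight $g$ and window $[a,b]$, build the block
\[
[0,B]\quad \langle G\rangle\quad [0,\,G+b]\quad \langle -2G\rangle\quad [-G+a,\,B]\quad \langle G+g\rangle\quad [0,B].
\]
The corridor consists of these blocks in any order, followed by the check $[B,B]$. We record the \defn{setting} of a block's levers as three bits $e_1e_2e_3$. The setting $000$ represents the item being off. The setting $111$, which has weight $g$, represents it being on.

Fix a block, and let $u$ be the total weight of the levers that are on outside it. All four checks contain $[0,B]$, so the walker can pass through without toggling whenever $v\in[0,B]$. If $u\in[a,b]$, it can also cross from left to right while changing $000$ to $111$: the totals at the four checks are $u$, $u+G$, $u-G$, and $u+g$. The reverse walk changes $111$ to $000$. Hence the walker can simulate every move of Windowed Sum.

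Conversely, suppose that the walker enters the block with setting $000$ or $111$. One of $u$ and $u+g$ lies in $[0,B]$, and $|g|\le B$. So, while the walker is inside,
\[
v=\lambda G+w,\qquad\text{where } \lambda=e_1-2e_2+e_3 \text{ and } w=u+e_3g\in[-B,2B].
\]
Since $G=4B$, a check can be crossed only with the following settings.
\begin{center}
\begin{tabular}{lll}
check & values of $\lambda$ & settings\\ \hline
first or fourth & $0$ & $000,\ 111$\\
second & $0,\ 1$ & $000,\ 111,\ 100,\ 001$\\
third & $0,\ -1$ & $000,\ 111,\ 110,\ 011$
\end{tabular}
\end{center}
Between two consecutive crossings of checks, the walker has access to just one lever, and both crossings are of checks next to that lever. By the table, the only possible changes from one crossing to the next are
\begin{itemize}
\item $000\leftrightarrow100$ at the first lever;
\item $100\leftrightarrow110$ and $001\leftrightarrow011$ at the second lever;
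\item $110\leftrightarrow111$ at the third lever.
\end{itemize}
The walker leaves with setting $000$ or $111$. If this differs from the setting on entry, then it has crossed the second check with $100$ and the third with $110$. These crossings give $u\le b$ and $u\ge a$, respectively. So every completed visit to a block either changes nothing or makes a legal move of Windowed Sum. Finally, the last check can be crossed exactly when the total is $B$.
\end{proof}

In the last reduction, the frog's approximate position encodes the room, and its offset within the room encodes the total.

\begin{lemma}\label{lem:leap}
Corridor reduces to Leapfrog.
\end{lemma}

\begin{proof}
By inserting levers of weight $0$, we may assume that lower gates have odd indices and upper gates have even indices. In particular, $N$ is even. Let $M$ be one more than the sum of the absolute values of all weights and gate thresholds, and set $R=7M$. Define
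\[
\ell_i=\begin{cases}
R+2a&\text{if station $i$ is the gate $v\ge a$,}\\
R-2b&\text{if station $i$ is the gate $v\le b$,}\\
R-3M&\text{if station $i$ is a lever.}
\end{cases}
\]
Thus $\ell_i\ge4M$. Put $z_0=0$, $s_i=z_{i-1}+\ell_i$, and $z_i=s_i+\ell_i$. Let the type $\tau_i$ be up for even $i$ and down for odd $i$.

For a gate $i$, place one peg of type $\tau_{i-1}$ at $s_i$. For a lever $i$ of weight $g$, place two \defn{central} pegs of opposite types at $s_i$, and an \defn{offset} peg of type $\tau_{i-1}$ at $s_i+(-1)^ig$. All these positions are positive. The designated peg is that of station $N$, and its type is down.

We represent a walker in room $r$ with total $v$ as follows.
\begin{itemize}
\item The frog is at $z_r+2(-1)^rv$ and has type $\tau_r$.
\item Lever $i$ is on exactly when its offset peg has type $\tau_i$.
\item The \defn{near type} of station $i$ is $\tau_{i-1}$ if $r<i$, and $\tau_i$ otherwise. The peg of each gate has the near type, as do exactly two of the three pegs of each lever.
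\end{itemize}
These conditions hold initially. We now list all possible jumps from such a state.

The frog is within $2M$ of $z_r$, and the pegs of station $i$ are within $M$ of $s_i$. If $i\notin\{r,r+1\}$, then $|s_i-z_r|\ge12M$, so those pegs are at distance at least $9M>R$. Consider instead a station $i\in\{r,r+1\}$. The frog has its near type. From either adjacent room, the frog's distance to $s_i$ is
\[
\ell_i+2(-1)^iv,
\]
and reflection about $s_i$ exchanges the positions that represent these two rooms with total $v$.

For a gate, this distance is $R+2(a-v)$ or $R+2(v-b)$. Thus the frog can jump the peg exactly when the walker can cross the gate, and the jump preserves the representation.

For a lever, all three pegs are within $\ell_i+3M=R$. After any jump, exactly two of them have the new near type. At least one central peg is always available, and jumping it crosses the station with $v$ unchanged. The offset peg can be jumped from room $i-1$ exactly when the lever is off. The frog then lands at $z_i+2(-1)^i(v+g)$, and the lever becomes on. From room $i$, the offset peg can be jumped exactly when the lever is on, with the reverse effect. Combining one of these jumps with a central jump toggles the lever from either room.

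So each puzzle can simulate every move of the other, and the frog can jump the designated peg exactly when the walker can reach room $N$. All numbers in the three reductions are polynomially bounded, as the unary encoding requires.
\end{proof}

\section{\onerush{} is PSPACE-complete}\label{sec:rush}

\begin{theorem}\label{thm:main}
\onerush{} without fixed blocks is PSPACE-complete, even with exactly one empty cell on a board of width $4$. It is also PSPACE-complete with exactly one empty cell on a square board.
\end{theorem}

We reduce from Leapfrog. For ease of drawing, we transpose the board. It then has four rows, numbered $1$ to $4$ from the top, and \emph{the special car is vertical and must reach row~$1$}. The cell in row $r$ and column $c$ is $(r,c)$. We first describe how such boards move, and then give the construction.

Rows 2 and 3 are the \defn{lanes}. A configuration is \defn{settled} if the bubble is in a lane. In a settled configuration, a vertical car in a lane is a \defn{stray}. There are three kinds of \defn{step} between settled configurations, shown in Figure~\ref{fig:steps}.
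\begin{itemize}
\item A \defn{slide} exchanges the bubble with an adjacent horizontal car in its lane.
\item A \defn{switch} exchanges the bubble with a stray in the same column.
\item An \defn{up hop} from column $c$ to column $c'\ne c$ requires a stray at $(2,c)$, the bubble at $(2,c')$, a vertical car at $(1,c')$, and horizontal cars in row 1 from column $c$ up to but excluding column $c'$. The vertical car at $(1,c')$ moves down, those horizontal cars each move one cell toward $c'$, and the car at $(2,c)$ moves up. A \defn{down hop} is the mirror image, with rows 3 and 4 in place of rows 2 and 1.
\end{itemize}
Although two different vertical cars take part in a hop, we regard it as moving one stray from $c$ to $c'$. The stray and the bubble trade places.

\begin{figure}[htbp]
\centering
\begin{minipage}{0.85\linewidth}
\begin{verbatim}
| | |    | | |       | - |    | - |       - - |    | - -
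- . - => . - -       - | - => - . -       | - . => . - |
- - -    - - -       - . -    - | -       - - -    - - -
| | |    | | |       | | |    | | |       | | |    | | |

    slide                switch               up hop
\end{verbatim}
\end{minipage}
\caption{The three kinds of step. Dashes are horizontal cars, bars are vertical cars, and the dot is the bubble. The hop shown skips a down peg column.}
\label{fig:steps}
\end{figure}

\begin{lemma}\label{lem:steps}
In any sequence of moves, two consecutive settled configurations are equal or differ by one step.
\end{lemma}

\begin{proof}
A move that keeps the bubble in the lanes is a slide or a switch. Otherwise, by symmetry, a vertical car moves from $(1,c')$ to $(2,c')$. Until the bubble returns to a lane, only horizontal cars in row 1 move, and the configuration is determined by the bubble's column. The bubble returns when a vertical car moves from some $(2,c)$ to $(1,c)$. If $c=c'$, nothing has changed. Otherwise the net effect is an up hop from $c$ to $c'$.
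\end{proof}

The number of vertical cars in a column never changes. Our boards have \defn{plain columns}, with two vertical cars, and \defn{peg columns}, with one. No two peg columns are adjacent. Call a settled configuration \defn{sparse} if any two strays are at least three columns apart. In a sparse configuration there are four cases for a column.
\begin{itemize}
\item A plain column without a stray has its vertical cars in rows 1 and 4.
\item A peg column without a stray has its vertical car in row 1 or row 4. Its \defn{type} is up or down, respectively.
\item A plain column with a stray has a horizontal car in exactly one of rows 1 and 4. The stray's \defn{type} is up or down, respectively, and it can make only hops of that type.
\item A peg column with a stray has horizontal cars in both rows 1 and 4, so it permits hops of both types. We give both the stray and the column the type of the hop by which the stray arrived. (No stray will start in a peg column.)
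\end{itemize}

An up hop lands in the nearest column in its direction that has a vertical car in row 1, and a down hop does the same with row 4. In a sparse configuration, the two columns on each side of a stray contain no other stray. Hence:
\begin{quote}
\emph{A hop lands in the next column, unless that is a peg column of the opposite type to the hop. In that case it skips that column and lands in the plain column beyond.}
\end{quote}
After a hop, the stray has the type of the hop, and so does the column it left if that is a peg column. Thus slides, switches, and hops of a stray's own type change no types.

A stray can make a hop of the opposite type only from a peg column. We split such a hop into a \defn{turn}, in which the stray and its column both change type while nothing moves, followed by a hop of the stray's new type. Turns will simulate the frog's jumps; see Figure~\ref{fig:turn}.

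\begin{figure}[htbp]
\centering
\begin{minipage}{0.8\linewidth}
\begin{verbatim}
- | |       | - |       | - |       | - |       | - |
| . -       . | -       - . -       - - -       - - -
- - -       - - -       - | -       . | -       | . -
| - |       | - |       | - |       | - |       - | |
\end{verbatim}
\end{minipage}
\caption{An up stray hops into an up peg column, switches lanes, and leaves by a down hop. Both end with type down. Between the middle frames, the bubble changes lanes elsewhere on the board.}
\label{fig:turn}
\end{figure}

We now come to the conservation law. Consider a stray $s$ in column $c$, with $d$ strays to its left. For $r\in\{2,3\}$, let $N_r$ count the cells of row $r$, strictly left of column $c$, that hold a stray or the bubble. The \defn{flux} of $s$ is
\[
\varphi(s)=\begin{cases}N_2&\text{if $s$ is in row 2,}\\ d-N_3&\text{if $s$ is in row 3.}\end{cases}
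\]
Since $0\le N_r\le d+1$, we always have
\begin{equation}\label{eq:bound}
-1\le\varphi(s)\le d+1.
\end{equation}

\begin{lemma}\label{lem:flux}
A step from a sparse configuration preserves the left-to-right order of the strays, and changes $\varphi(s)$ only if it is a hop of $s$. An up hop to the right or a down hop to the left increases $\varphi(s)$ by $1$. The other two hops decrease it by $1$.
\end{lemma}

\begin{proof}
A hop covers at most two columns, so the order and $d$ are unchanged. A slide in the lane of $s$ takes place entirely on one side of $s$. A slide in the other lane does not affect the count that defines $\varphi(s)$. A switch or hop of another stray exchanges that stray with the bubble, so it changes neither $N_2$ nor $N_3$.

When $s$ itself switches, the bubble is in its column. Then $N_2+N_3=d$, and the two formulas for $\varphi(s)$ agree.

When $s$ hops right in row $r$, its old cell now holds the bubble and is added to the count $N_r$. A skipped lane cell holds a horizontal car and contributes nothing. So $N_r$ increases by $1$. Likewise, a hop to the left decreases $N_r$ by $1$.
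\end{proof}

\paragraph{The board.}
Take a Leapfrog instance with range $R$ and pegs at $p_1\le\dots\le p_n$. Set
\[
E=3n^2,\qquad K=8n^2,\qquad \rho=KR+E,\qquad F=2\rho,\qquad W=K(p_n+R)+\rho+E+1.
\]
Here $K$ is a scale factor, and $E$ will bound an error term.

The \defn{central zone} consists of columns $-W,\dots,W$. Peg $j$ becomes a peg column of the same type at
\[
c_j=Kp_j+2(j-1).
\]
These columns lie in the central zone and are at least two apart. All other columns are plain. Column $0$ holds an up stray in row 2, called the \defn{runner}, and the bubble starts at $(3,0)$. The special car is the vertical car in the column of the designated peg. It starts in row 4.

On each side of the central zone is a \defn{reservoir} made of $F$ consecutive \defn{bays}. A bay has $4F+11$ plain columns, with a down stray in the middle one. A reservoir stray is \defn{raised} if it is in row 2 and \defn{lowered} if it is in row 3. Initially the outermost $\rho$ strays of each reservoir are raised and the others are lowered. There are no other strays, and all remaining cells hold horizontal cars. The board, sketched in Figure~\ref{fig:board}, has polynomial size.

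\begin{figure}[htbp]
\centering
\begin{minipage}{0.85\linewidth}
\begin{verbatim}
| | |   | | |       | - | | | - |       | | |   | | |
- | -   - - -       - | - - - - -       - - -   - | -
- - -   - | -       - . - - - - -       - | -   - - -
| - |   | - |       | | | - | | |       | - |   | - |

left reservoir      central zone        right reservoir
\end{verbatim}
\end{minipage}
\caption{The board, with most plain columns and most bays omitted. The central zone shows the runner, an up peg column, and a down peg column.}
\label{fig:board}
\end{figure}

\paragraph{Finding the frog.}
Let $c$ be the runner's column. Let $\sigma=1$ if the runner is up and $\sigma=-1$ if it is down. Let $q$ count the peg columns strictly left of $c$ whose type is opposite to the runner's. Define
\[
\psi=\varphi(\text{runner})-\rho
\qquad\text{and}\qquad
m=c-q-\sigma\psi .
\]
Initially $\psi=m=0$. The runner has $F$ strays to its left, so \eqref{eq:bound} gives $|\psi|\le\rho+1$.

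\begin{lemma}\label{lem:reflect}
In a sparse configuration, $m$ changes only when the runner turns. A turn in column $c_j$ replaces $m$ by
\[
m'=2Kp_j+3(j-1)-m.
\]
Here we assume that no other stray enters or leaves a peg column.
\end{lemma}

\begin{proof}
Suppose that the runner makes a hop of its own type. It skips exactly the peg columns of the opposite type, so $c-q$ increases by $1$ if it goes right and decreases by $1$ if it goes left. By Lemma~\ref{lem:flux}, $\sigma\psi$ changes in the same way. Steps other than hops of the runner change none of $c$, $q$, $\sigma$, and $\psi$.

A turn in column $c_j$ fixes $c$ and $\psi$, negates $\sigma$, and replaces $q$ by $j-1-q$. Thus $m+m'=2c_j-(j-1)=2Kp_j+3(j-1)$.
\end{proof}

So $m/K$ jumps like the frog, up to a small error. The error cannot accumulate, because it is determined by the current types. To make this precise, let $\delta_j$ be $1$ if peg column $j$ is down and $0$ if it is up, and let $\delta_j^0$ be its initial value. We say that a configuration \defn{represents} a Leapfrog state with the frog at $f$ if the runner has the frog's type, each peg column has its peg's type, and
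\begin{equation}\label{eq:rep}
\sigma\,(m-Kf)=\sum_{j=1}^n 3(j-1)\,(\delta_j^0-\delta_j).
\end{equation}
The initial configuration represents the initial state.

If the runner turns in column $c_j$ and the frog jumps peg $j$ to $f'=2p_j-f$, then
\[
-\sigma\,(m'-Kf')=\sigma\,(m-Kf)-3\sigma(j-1),
\]
while $\delta_j$ increases by $\sigma$. Hence \emph{a turn together with the corresponding jump preserves representation}.

Equation~\eqref{eq:rep} gives $|m-Kf|\le\frac32n(n-1)$. We also have $\sigma\psi=c-q-m$, with $0\le q\le n$ and $0\le c_j-Kp_j\le2(n-1)$. Since $\frac32n(n-1)+n+2(n-1)\le E$, representation implies
\begin{align}
|\sigma\psi-(c-Kf)|&\le E,\label{eq:where}\\
|\sigma\psi-K(p_j-f)|&\le E\qquad\text{when } c=c_j.\label{eq:peg}
\end{align}

The next lemma shows that the player cannot escape the simulation.

\begin{lemma}\label{lem:sound}
In any sequence of moves from the initial board, every settled configuration has the following properties.
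\begin{enumerate}
\item[(a)] Each reservoir stray is down, and the sum of its column and its flux has its initial value. It lies within $2F+2$ columns of the middle of its bay.
\item[(b)] The configuration represents a reachable Leapfrog state.
\item[(c)] The runner is in the central zone, and the configuration is sparse.
\item[(d)] If the runner is in column $c_j$, then the frog can legally jump peg $j$ in the represented state.
\end{enumerate}
\end{lemma}

\begin{proof}
First, (a) and (b) imply (c) and (d). A reachable frog position is $0$ or within $R$ of a peg, so $|f|\le p_n+R$. By \eqref{eq:where} and $|\psi|\le\rho+1$, we get $|c|\le W$. By (a), each reservoir stray has at least three columns of its own bay on each side. This proves (c). If $c=c_j$, then the runner and that column have the same type, and \eqref{eq:peg} gives
\[
K\,|p_j-f|\le\rho+1+E=KR+2E+1<K(R+1).
\]
As $p_j-f$ is an integer, $|p_j-f|\le R$. This proves (d).

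Properties (a) and (b) hold initially. By Lemma~\ref{lem:steps}, it remains to check that they survive one step from a configuration satisfying (a)--(d).

A reservoir stray is down and has only plain columns nearby. It can therefore hop only by a down hop to an adjacent column, after which it is still down. By Lemma~\ref{lem:flux}, every step preserves the sum of its column and flux. It has at most $2F$ strays to its left, so \eqref{eq:bound} confines its flux to an interval of length $2F+2$. Its column is thus within $2F+2$ of its starting column, proving (a).

Unless the step includes a turn of the runner, it changes neither $m$ nor any type, so the same Leapfrog state is represented. If it includes a turn in column $c_j$, let the frog jump peg $j$. This jump is legal by (d) and preserves representation, proving (b).
\end{proof}

For the converse, we use the reservoirs to drive the runner. For $0\le k\le F$, call a reachable settled configuration \defn{$k$-ready} if the bubble is in the runner's column, and the raised strays are exactly the outermost $k$ on the left and the outermost $F-k$ on the right. In such a configuration the runner has flux $k$, so $\psi=k-\rho$. The initial configuration is $\rho$-ready.

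\begin{lemma}\label{lem:drive}
In a ready configuration, choose a direction and a type of hop permitted by the runner's column. Suppose that this hop would leave $\psi$ in $[-\rho,\rho]$. Then the player can reach another ready configuration while the runner makes this hop and no other.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:sound} applies throughout. The bubble can pass a lowered reservoir stray in either lane and in either direction. In row 2 it simply slides. In row 3 it slides next to the stray and trades places with it by a down hop.

Suppose that the configuration is $k$-ready and the chosen hop increases the flux, so $k<F$. The bubble then has two ways to change lanes.
\begin{itemize}
\item \emph{Right trip.} It travels right along row 3 to the innermost raised stray of the right reservoir, lowers that stray by a switch, and returns along row 2.
\item \emph{Left trip.} It travels left along row 2 to the outermost lowered stray of the left reservoir, raises that stray by a switch, and returns along row 3.
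\end{itemize}
Both strays exist because $F-k\ge1$, and all reservoir strays passed on the way are lowered.

For an up hop to the right, first put the runner in row 2, using a switch if necessary. Make the right trip, stopping in the hop's landing column, and perform the hop. The bubble is now in row 2 to the left of the runner. Make the left trip, stopping in the runner's new column.

For a down hop to the left, first put the runner in row 3. Make the left trip, stopping in the landing column, and perform the hop. The bubble is now in row 3 to the right of the runner. Make the right trip, stopping in the runner's new column.

In both cases the result is $(k+1)$-ready. The two hops that decrease the flux are handled by the left-right mirror image of this argument, which exchanges $k$ and $F-k$.
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that a ready configuration represents a state in which the frog can jump peg $j$. Then the player can reach a ready configuration that represents the same state and has the runner in column $c_j$. From there the player can make the runner hop with either type, and again reach a ready configuration.
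\end{lemma}

\begin{proof}
Consider moving the runner toward $c_j$ by hops of its own type. That column has the runner's type, so it would not be skipped. These hops would preserve $m$ and all types. By \eqref{eq:peg}, the value of $\psi$ on arrival would satisfy
\[
|\psi|\le K\,|p_j-f|+E\le KR+E=\rho.
\]
The current value is also in $[-\rho,\rho]$, and every hop changes $\psi$ by $1$ in the same direction. So all intermediate values are in $[-\rho,\rho]$, and Lemma~\ref{lem:drive} carries out the hops one after another.

In column $c_j$ both types of hop are permitted. For either type, the two directions change $\psi$ by $+1$ and $-1$. At least one keeps it in $[-\rho,\rho]$, so Lemma~\ref{lem:drive} applies once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the Leapfrog instance is solvable. We simulate each jump before the winning one using Lemma~\ref{lem:complete}: bring the runner to the peg's column, and leave by a hop of the opposite type. Then bring the runner to the designated peg's column and leave by an up hop. This puts that column's only vertical car, the special car, in row 1.

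Conversely, suppose that the special car reaches row 1. At some point it moves from row 3 to row 2. Just before that move, the configuration is settled and has a stray in the designated peg's column. By Lemma~\ref{lem:sound}(a), this stray is the runner. By parts (b) and (d), the frog can jump the designated peg from a reachable state.

Transposing gives an equivalent instance of width 4 in which a horizontal car must reach the left edge. Theorem~\ref{thm:frog} and Lemma~\ref{lem:pspace} now give PSPACE-completeness. To make the board square, append columns filled with vertical cars on the right. No car in these columns can ever move, so they do not affect the puzzle.
\end{proof}

After transposing, the special car is the only horizontal car in its row. Our instances are therefore Rush Hour Mazes in the sense of \cite{TC}, and that problem is PSPACE-complete too. The reduction has two further consequences.

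\begin{corollary}\label{cor:long}
There is an $\varepsilon>0$ such that, for infinitely many $h$, some solvable \onerush{} instance of height $h$ and width $4$, with one empty cell and no fixed blocks, requires at least $2^{h^\varepsilon}$ moves.
\end{corollary}

\begin{proof}
Write the classical Chinese rings puzzle as a rule system. The variables $x_1,\dots,x_k$ start false, and $x^*=x_k$. The variable $x_1$ may always flip. For $i>1$, the variable $x_i$ may flip when $x_{i-1}$ is true and $x_1,\dots,x_{i-2}$ are false. The state graph is the path traced by the reflected Gray code, so $2^{k-1}-1$ flips are needed before $x_k$ can flip.

Apply our reductions, obtaining a solvable board of height $h=k^{O(1)}$. The proofs above extract a play of the rule system from any solution of this board. Each flip uses at least one item toggle, each item toggle at least one lever toggle, each lever toggle a jump, and each jump a hop. So every solution has at least $2^{k-1}-1$ moves.
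\end{proof}

\begin{corollary}\label{cor:reconf}
Deciding whether one \onerush{} configuration can reach another is PSPACE-complete, even with width $4$, one empty cell, and no fixed blocks.
\end{corollary}

\begin{proof}
In the instance from Lemma~\ref{lem:leap}, add an up peg at the same point as the designated peg. These are the two rightmost pegs. Number the designated peg $n-1$ and the new peg $n$. The new peg cannot be used before the designated one, because the frog is down in room $N-1$ and out of range in earlier rooms. Build the board for this instance. Obtain the target configuration from the initial one by changing the types of these two peg columns and exchanging the contents of columns $0$ and $-3$.

If the Leapfrog instance is unsolvable, Lemma~\ref{lem:sound} shows that peg column $n-1$ is down in every reachable settled configuration. So the target is unreachable.

If it is solvable, the frog can jump peg $n-1$, jump back over peg $n$, and undo all its earlier jumps. It ends at $0$ with type up, and only these two pegs have changed type. Simulate this play on the board. Equation~\eqref{eq:rep} gives $m=3(n-2)-3(n-1)=-3$. Use up hops and Lemma~\ref{lem:drive} to restore $\psi=0$. Then $c-q=-3$, which forces $c=-3$ because all peg columns have positive index. The configuration is $\rho$-ready, so every reservoir stray has its initial lane and flux, and hence its initial column by Lemma~\ref{lem:sound}(a). After a switch of the runner if necessary, this is the target configuration.
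\end{proof}

\section{Open Problems}\label{sec:open}

We have shown that \onerush{} is PSPACE-complete at width 4. At width 2 the special car needs to move at most once, so the problem is in P \cite{HD05,TC}. This leaves width 3. For one empty cell, the solution lengths computed in \cite{TC} appear to grow only linearly at that width. Is there a polynomial-time algorithm?

The exponent $\varepsilon$ in Corollary~\ref{cor:long} is small, because our reductions enlarge the instance by a polynomial of high degree. Can a board with $A$ cells and no fixed blocks require $2^{\Omega(A)}$ moves?

\end{document}
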